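\documentclass[11pt]{article}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[noend]{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bs}{{\bm s}}
\newcommand{\bo}{{\bm o}}
\newcommand{\bx}{{\bm x}}
\newcommand{\bz}{{\bm z}}
\newcommand{\bt}{{\bm t}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Zivny}{\v{Z}ivn\'y}

\title{A Simpler $1/2$-Approximation for $k$-Submodular Function Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Iwata, Tanigawa, and Yoshida
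that nonnegative $k$-submodular functions can be maximized within a factor of
$1/2$ in randomized polynomial time. For each element we mix the greedy choice
with a fair coin toss between the two best labels. Two pairs of linear
inequalities with opposite signs then prove the theorem for all $k\geq 2$ at once.

We also show that for $k\geq 3$ the fair coin alone achieves the factor $1/2$,
and we obtain a short analysis of the original algorithm of Iwata, Tanigawa,
and Yoshida.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ elements. A set function $g:2^V\to\bbR$ is
\emph{submodular} when $g(X)+g(Z)\geq g(X\cap Z)+g(X\cup Z)$ for all
$X,Z\subseteq V$. For a nonnegative $g$ given by a value oracle, the randomized
double greedy algorithm of Buchbinder, Feldman, Naor, and Schwartz~\cite{bfns}
attains half of the maximum in expectation. By a result of Feige, Mirrokni, and
Vondr\'ak~\cite{fmv}, no larger constant is possible with polynomially many
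queries.

Huber and Kolmogorov~\cite{hk} extended submodularity to the setting in which
each element receives a \emph{label} from $[k]=\{1,\dots,k\}$ or remains
unlabeled. A function $f:\{0,1,\dots,k\}^V\to\bbR$ is \emph{$k$-submodular} if
\[
 f(\bx)+f(\bz)\geq f(\bx\sqcap\bz)+f(\bx\sqcup\bz)
 \qquad(\bx,\bz\in\{0,1,\dots,k\}^V).
\]
The operations act coordinatewise: $i\sqcap i=i\sqcup i=i$, and for $i\neq j$
we have $i\sqcap j=0$, while $i\sqcup j$ is $i+j$ if $ij=0$ and is $0$ otherwise.

Ward and \Zivny~\cite{wz} and Iwata, Tanigawa, and Yoshida~\cite{ity13} carried
the ratio $1/2$ over to nonnegative $2$-submodular functions. The main theorem of
Iwata, Tanigawa, and Yoshida~\cite{ity} is that a randomized polynomial-time
$1/2$-approximation exists for every $k$. Their algorithm labels the elements one
at a time. It uses one of three distributions, depending on how many marginal
gains are positive, and its analysis goes through ten cases. With longer
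arguments, Oshima~\cite{oshima} raised the ratio to $(k^2+1)/(2k^2+1)$ for
$k\geq3$, and Aggarwal~\cite{aggarwal} reached the coefficient $k/(2k-1)$ for
$k\geq5$. Chen~\cite{chen} showed that the latter cannot be exceeded.

The simplest earlier route to the ratio $1/2$ that we know of is contained in the
work of Chen, Chen, Gao, Jiang, Wang, and Yang~\cite{top2} on constrained
problems. They choose between the two best labels with probabilities
proportional to the positive parts of the gains $y_1\geq y_2$, and their
``replacement bound'' is the one-step inequality needed in~\cite{ity}. Its proof
distinguishes whether the optimal label is the best one, the second best, or
another one. The last case is split by sign and involves minimizing a linear
function of two variables. The resulting bound is at most the expected gain
because $2y_1y_2\leq y_1^2+y_2^2$.

In this paper we choose the two probabilities differently, so that most of this
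work disappears. We ask only whether the best label is the optimal one, and we
compare two moves: taking the best label, and tossing a fair coin between the
best two. With $d=y_1-y_2$, the expected change of the usual potential is bounded
from below as follows.
\[
\begin{array}{l|cc}
 & \text{greedy choice} & \text{fair coin}\\ \hline
\text{the best label is the optimal one} & +y_1 & -d/2\\
\text{it is not} & -y_1 & +d/2
\end{array}
\]
The rows are opposite, so mixing the moves in the ratio $d:2y_1$ gives zero in
both. This proves the theorem of~\cite{ity} for all $k\geq2$
(Theorem~\ref{thm:main}). Negative gains need no separate treatment, the labels
$2,\dots,k$ are handled together, and no quadratic inequality is used. When
$k\geq3$, the entry $-d/2$ can be replaced by $0$. Hence it is enough to
\emph{toss a fair coin between the two best labels}, whatever their gains are
(Theorem~\ref{thm:coin}). We have not found either guarantee in the literature.

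Several ingredients are not new. The framework of Section~\ref{sec:framework}
comes from~\cite{bfns,ity13,wz,ity}, and we prove what we need of it. The use of
only the two best labels is as in~\cite{top2}. Splitting a distribution on two
labels into a uniform part and a remainder is a step in a proof of Wang, Wang, and
Yang~\cite{wwy}. Bounding one marginal gain from below by means of a third label
appears in Oshima's analysis for $k=3$~\cite{oshima}. A single iteration was viewed
as a game by Niazadeh, Roughgarden, and Wang~\cite{nrw} and by Soma~\cite{soma}.

We need two standard properties of $k$-submodular functions. Let $\bx[e\gets i]$
be $\bx$ with its entry at $e$ changed to $i$, and for $\bx(e)=0$ let
$\Delta_{e,i}f(\bx)=f(\bx[e\gets i])-f(\bx)$. Write $\bx\preceq\bz$ if $\bz$ agrees
with $\bx$ wherever $\bx$ is nonzero. The defining inequality for the pair
$\bx[e\gets i]$, $\bz$ is \emph{orthant submodularity},
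\begin{equation}\label{eq:os}
 \Delta_{e,i}f(\bx)\geq\Delta_{e,i}f(\bz)
 \qquad(\bx\preceq\bz,\ \bz(e)=0,\ i\in[k]),
\end{equation}
and for the pair $\bx[e\gets i]$, $\bx[e\gets j]$ it is \emph{pairwise monotonicity},
\begin{equation}\label{eq:pm}
 \Delta_{e,i}f(\bx)+\Delta_{e,j}f(\bx)\geq0
 \qquad(\bx(e)=0,\ i,j\in[k],\ i\neq j).
\end{equation}

The paper proceeds as follows. Sections~\ref{sec:framework} and~\ref{sec:main}
contain the whole proof of the $1/2$-approximation. Section~\ref{sec:coin} treats
the fair coin. Section~\ref{sec:original} is a supplement, which recovers the
guarantee for the particular algorithm of~\cite{ity}. The results of~\cite{ity} on
monotone functions, inapproximability, and skew-bisubmodular functions are
separate theorems and are not discussed here.

\section{Approximation algorithms using two labels}

Throughout, $k\geq2$ and $f$ is a nonnegative $k$-submodular function. We fix a
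maximizer $\bo$ of $f$ with no zero entry. One exists because, by~\eqref{eq:pm},
a zero entry can always be changed to $1$ or $2$ without decreasing $f$.

\subsection{Framework}\label{sec:framework}

Each algorithm below is Algorithm~\ref{alg:frame} with a particular choice of the
distribution $p$. It makes $O(kn)$ oracle calls and runs in polynomial time.

\begin{algorithm}[ht]
\caption{}\label{alg:frame}
\begin{algorithmic}
\REQUIRE{A value oracle for $f$.}
\ENSURE{A labeling $\bs\in[k]^V$.}
\STATE{$\bs\gets{\bf 0}$.}
\FOR{each $e\in V$}
  \STATE{Compute the gains $y_i=\Delta_{e,i}f(\bs)$ for $i\in[k]$.}
  \STATE{For this iteration, number the labels so that $y_1\geq\dots\geq y_k$, and put $d=y_1-y_2$.}
  \STATE{Draw $\bs(e)$ from a distribution $p$ on $[k]$ determined by the gains.}
\ENDFOR
\RETURN{$\bs$}
\end{algorithmic}
\end{algorithm}

Let $\bar\bs$ be the vector obtained from $\bs$ by filling its zero entries with
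those of $\bo$. Consider the start of the iteration for $e$. With the labels
numbered as in that iteration, put
\[
 i^*=\bo(e),\qquad \bt=\bar\bs[e\gets0],\qquad
 a_i=\Delta_{e,i}f(\bt),\qquad D_i=y_i+a_i-a_{i^*}.
\]
Since $\bs\preceq\bt$, properties \eqref{eq:os} and \eqref{eq:pm} give
\begin{equation}\label{eq:basic}
 a_i\leq y_i\quad(i\in[k]),\qquad a_i+a_j\geq0\quad(i\neq j).
\end{equation}
Note that $d\geq0$, and that $y_1\geq0$ because $2y_1\geq a_1+a_2$.

\begin{lemma}\label{lem:frame}
If $\sum_i p_iD_i\geq0$ in every iteration, then the output of
Algorithm~\ref{alg:frame} satisfies $\bbE[f(\bs)]\geq\frac12f(\bo)$.
\end{lemma}
\begin{proof}
Giving label $i$ to $e$ adds $y_i$ to $f(\bs)$ and changes $\bar\bs$ from
$\bt[e\gets i^*]$ to $\bt[e\gets i]$. It therefore adds $D_i$ to the potential
$f(\bs)+f(\bar\bs)$, and so the expected potential never decreases. The potential
starts at $f({\bf 0})+f(\bo)\geq f(\bo)$ and ends at $2f(\bs)$.
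\end{proof}

\subsection{A $\frac12$-approximation algorithm for all $k\geq2$}\label{sec:main}

If $y_1=0$, we take label $1$. Otherwise we choose between labels $1$ and $2$ with
probabilities
\begin{equation}\label{eq:rule}
 p_1=\frac{y_1+d}{2y_1+d},\qquad p_2=\frac{y_1}{2y_1+d}.
\end{equation}

\begin{theorem}\label{thm:main}
With this rule, the output of Algorithm~\ref{alg:frame} satisfies
$\bbE[f(\bs)]\geq\frac12f(\bo)$.
\end{theorem}
\begin{proof}
By~\eqref{eq:basic} we have $D_1+D_2\geq y_1+y_2-2y_{i^*}$. If $i^*\neq1$, we also
have $-a_1\leq a_{i^*}\leq y_{i^*}\leq y_2$. Hence
\begin{align}
 D_1&=y_1, & D_1+D_2&\geq-d &&\text{if $i^*=1$},\label{eq:agree}\\
 D_1&\geq y_1-2y_2\geq-y_1, & D_1+D_2&\geq d &&\text{if $i^*\neq1$}.\label{eq:differ}
\end{align}
In both cases $d\cdot D_1+y_1(D_1+D_2)\geq0$, which for $y_1>0$ says that
$p_1D_1+p_2D_2\geq0$. For $y_1=0$, both cases give $D_1\geq0$.
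Now apply Lemma~\ref{lem:frame}.
\end{proof}

We remark that the case $k=1$, that of a nonnegative submodular function $g$,
follows by a standard embedding (cf.~\cite{ity13,wz}). Put
$f(\bx)=g(X_1)+g(V\setminus X_2)$, where $X_i=\{e\mid\bx(e)=i\}$ for $i=1,2$.
Submodularity of $g$ gives \eqref{eq:os} and \eqref{eq:pm}, and apart from
nonnegativity these are the only properties of $f$ that we used. Since
$f(\bx)=2g(X_1)$ whenever $\bx$ has no zero entry, the set of elements labeled $1$
in the output is a $\frac12$-approximation for $g$.

\subsection{A fair coin for $k\geq3$}\label{sec:coin}

With three or more labels the bias in~\eqref{eq:rule} can be dropped. The
algorithm then only compares function values and uses $n$ random bits.

\begin{theorem}\label{thm:coin}
If $k\geq3$ and $p_1=p_2=\frac12$ in every iteration, then the output of
Algorithm~\ref{alg:frame} satisfies $\bbE[f(\bs)]\geq\frac12f(\bo)$.
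\end{theorem}
\begin{proof}
By Lemma~\ref{lem:frame} we need $D_1+D_2\geq0$. For $i^*\neq1$ this follows
from~\eqref{eq:differ}. For $i^*=1$, using $y_1\geq a_1$ and $y_2\geq y_3\geq a_3$,
we get
\[
 D_1+D_2=(y_1-a_1)+(y_2+a_2)\geq a_3+a_2\geq0.\qedhere
\]
\end{proof}

The assumption $k\geq3$ is necessary. For $k=2$ the fair coin returns a uniformly
random labeling. If $g$ is the cut function of a single directed edge, this
achieves only a quarter of the optimum under the embedding above.

\section{Analysis of the original algorithm}\label{sec:original}

The guarantee in~\cite{ity} is stated for a specific distribution. For
completeness we prove that statement too; the preceding section does not depend on
it. Let $m$ be the number of positive gains. If $m\leq1$, the algorithm
of~\cite{ity} takes label $1$. If $m=2$, it takes label $i\in\{1,2\}$ with
probability $y_i/(y_1+y_2)$. If $m\geq3$, it uses $p_i=2^{-i}$ for $i<m$,
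$p_m=2^{-(m-1)}$, and $p_i=0$ for $i>m$.

We use the following consequence of~\eqref{eq:basic}, which is part of the pairing
lemma in~\cite{aggarwal} and is implicit in~\cite{ity}.

\begin{lemma}\label{lem:half}
If $w$ is a probability distribution on $[k]$ with all $w_i\leq\frac12$, then
$\sum_iw_ia_i\geq0$.
\end{lemma}
\begin{proof}
We may assume that some $a_r$ is negative. Then $a_i\geq|a_r|$ for all $i\neq r$,
so the sum is at least $(1-2w_r)|a_r|\geq0$.
\end{proof}

\begin{theorem}[Iwata, Tanigawa, and Yoshida~\cite{ity}]
With the distribution just described, the output of Algorithm~\ref{alg:frame}
satisfies $\bbE[f(\bs)]\geq\frac12f(\bo)$.
\end{theorem}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:frame}. The bounds \eqref{eq:agree} and
\eqref{eq:differ} do not depend on $p$. If $y_2\leq0$, each of them gives
$D_1\geq y_1\geq0$. If $y_2>0$, each of them gives
\[
 y_1D_1+y_2D_2=d\cdot D_1+y_2(D_1+D_2)\geq d^2\geq0.
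\]
This settles $m\leq2$. (It also proves the ratio $\frac12$ for the proportional
rule of~\cite{top2}.)

Let $m\geq3$. For $i\leq i^*$ we have $y_i\geq y_{i^*}\geq a_{i^*}$, and so
$D_i\geq a_i$. If $i^*\geq m$, it follows that
$\sum_ip_iD_i\geq\sum_ip_ia_i\geq0$ by Lemma~\ref{lem:half}. If $i^*<m$, we also use
$D_i\geq2a_i-a_{i^*}$ for $i>i^*$. Since $\sum_{i>i^*}p_i=p_{i^*}$, the terms in
$a_{i^*}$ cancel, and
\[
 \sum_ip_iD_i\geq\sum_{i<i^*}p_ia_i+\sum_{i>i^*}2p_ia_i.
\]
The coefficients on the right add up to $1$. Each is at most $\frac12$, because
$p_1=\frac12$ and $p_i\leq\frac14$ for $i\geq2$. By Lemma~\ref{lem:half} the
right-hand side is nonnegative.
\end{proof}

\end{document}
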